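\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{claim}{\par\medskip\noindent\emph{Claim.}\ }{\par}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\Diamond$}}{\end{proof}}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title[A short proof of the bipartite path partition theorem]{A short proof of the path partition theorem for edge-coloured infinite complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2018, B\"urger and Pitz confirmed a conjecture of Soukup: if the edges of $K_{\kappa,\kappa}$, for $\kappa$ infinite, are coloured with $r$ colours, then its vertex set splits into $2r-1$ monochromatic generalised paths, at most two in each colour. Their argument builds on Soukup's long proof of the corresponding theorem for complete graphs, which had answered a question of Rado from 1978.

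We give a short, self-contained proof of both theorems. It uses neither elementary submodels nor ultrafilters, and it includes the countable case.
\end{abstract}

\maketitle

\section{Introduction}

All colourings in this paper are colourings of edges, and they use finitely many colours.

Extending a two-colour result of Erd\H{o}s, Rado \cite[Theorem 2]{R} proved that the vertex set of a coloured $K_{\aleph_0}$ splits into monochromatic finite paths and rays, no two of the same colour. In order to pose the same problem for larger graphs, he proposed the following notion. A \emph{generalised path} is a graph with a well-order $\prec$ of its vertices such that, whenever $u\prec v$, the vertex $v$ has a neighbour $w$ with $u\preceq w\prec v$. This amounts to two requirements: each successor is adjacent to its predecessor, and each limit has neighbours cofinally below it. We shall usually omit the word `generalised'.

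Rado's problem was solved for two colours and $\aleph_1$ vertices by Elekes, Soukup, Soukup and Szentmikl\'ossy \cite{ESSS}, and in general by D.~Soukup.

\begin{restatable}[Soukup {\cite[Theorem 7.1]{S17}}]{theorem}{CompleteThm}\label{thm:complete}
For every colouring of an infinite complete graph, there is a partition of its vertex set into monochromatic generalised paths, no two of which have the same colour.
\end{restatable}

Soukup also conjectured a bipartite version \cite[Conjecture 8.1]{S17}. He had proved its countable case, and shown that its bound cannot be lowered, in \cite[Theorem 2.4.1]{S15}. B\"urger \cite{B} settled the case $\kappa=\aleph_1$, and B\"urger and Pitz the full conjecture.

\begin{restatable}[B\"urger and Pitz {\cite[Theorem 2]{BP}}]{theorem}{MainThm}\label{thm:main}
Let $\kappa$ be an infinite cardinal and $r\ge1$ an integer. For every colouring of $K_{\kappa,\kappa}$ with $r$ colours, there is a partition of its vertex set into $2r-1$ monochromatic generalised paths, at most two of which have any given colour.
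\end{restatable}

The finite analogue, conjectured by Pokrovskiy \cite{P}, has recently been refuted for large $r$ by Li and Wang \cite{LiW} and for $r=4$ by Liu and Wu \cite{LiuW}.

The proof in \cite{BP}, the only previous one that we know of, has three substantial inputs: Soukup's theorem on covering one class of a bipartite graph \cite[Theorem 6.2]{S17}, a strengthening of his theorem on long monochromatic paths \cite[Theorem 5.10]{S17} obtained by modifying its proof, and the countable case. The first two rest on constructions with chains of elementary submodels. To these, \cite{BP} adds a construction of \emph{robust} paths, which survive the deletion of certain vertices.

The purpose of this paper is to prove Theorem~\ref{thm:main} from scratch, without any of these tools. The main simplification is to treat the two requirements on a path separately. We first find a \emph{frame}, a structure that takes care of the limits and ignores the successors. Frames can be cut and spliced with no regard to connectivity, and this makes their Ramsey theorem easy. Connectivity comes afterwards, from passing to a suitable subgraph at most $r$ times. Finally, all paths are filled in at once, so that none of them has to be robust.

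Several ideas are borrowed. Frames are a weakening of Soukup's concentrated paths. From \cite[\S\S4--5]{S17} we take the use of half graphs, the double induction on cardinality and number of colours, the alternative between finding limit vertices and losing a colour, and the splicing of shorter pieces at singular cardinals. Letting one colour take all vertices that send $\kappa$ edges of this colour to a fixed set, and treating the rest of each class with the other $r-1$ colours, is the strategy of \cite[\S2]{BP}, itself modelled on \cite[\S7]{S17}. Growing several paths simultaneously is the usual method in the countable case \cite{R,ESSS}.

In Section~\ref{sec:overview} we state three lemmas and deduce Theorems~\ref{thm:main} and~\ref{thm:complete} from them. Section~\ref{sec:frames} contains the Ramsey theorem for frames, and the three lemmas are proved in Sections~\ref{sec:rich} and~\ref{sec:paths}.

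\subsection*{Notation}
We work in ZFC and write $[r]=\{1,\dots,r\}$. Limit ordinals are non-zero. An \emph{$i$-neighbour} of a vertex is a vertex joined to it by an edge of colour $i$. For a set $I$ of colours, an \emph{$I$-neighbour} is an $i$-neighbour for some $i\in I$. A path \emph{in colour $i$} is a path in the graph formed by all vertices and the edges of colour $i$. As in \cite{BP}, partition classes, and hence paths, may be empty.

\section{A high-level proof of the partition theorems}\label{sec:overview}

Throughout, $G=(V,E)$ is a graph of infinite order $\kappa$ with a colouring $c\colon E\to[r]$.

\subsection{An outline}
The following structure supplies the limit vertices of a future path.

\begin{definition}
Let $X,Y\subseteq V$ be disjoint. An \emph{$i$-frame of length $\gamma$ on $(X,Y)$} consists of distinct vertices $x_\alpha\in X$ for the ordinals $\alpha<\gamma$, its \emph{posts}, and distinct vertices $y_\delta\in Y$ for the limit ordinals $\delta<\gamma$, its \emph{joints}, such that each $y_\delta$ is an $i$-neighbour of $x_\delta$ and of $x_\alpha$ for cofinally many $\alpha<\delta$.
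\end{definition}

Nothing is required of consecutive posts. To turn a frame into a path, we put $y_\delta$ directly before $x_\delta$ and connect each $x_\alpha$ to $x_{\alpha+1}$ by a finite path, which may pick up a prescribed vertex on its way. We shall write $V$ as a union of $2r-1$ sets, each of which can be picked up along one frame.

\subsection{Three ingredients}
A \emph{pair} is an ordered pair $(X,Y)$ of disjoint subsets of $V$ with $|Y|=\kappa$. A \emph{subpair} of it is a pair $(X',Y')$ with $X'\subseteq X$, $Y'\subseteq Y$ and $|X'|=|X|$.

\begin{definition}
For $I\subseteq[r]$, a pair $(X,Y)$ is \emph{$I$-full} if, for each $x\in X$, all but fewer than $\kappa$ vertices of $Y$ are $I$-neighbours of $x$. For $i\in[r]$, it is \emph{$i$-rich} if $X$ is infinite and every subpair $(X',Y')$ satisfies the following:
\begin{itemize}
\item[(R1)] some vertex of $X'$ has $\kappa$ many $i$-neighbours in $Y'$;
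\item[(R2)] there is an $i$-frame of length $|X'|$ on $(X',Y')$.
\end{itemize}
\end{definition}

Both fullness and richness pass to subpairs. Applying (R1) to the set of exceptions shows that an $i$-rich pair $(X,Y)$ has the following property:
\begin{equation}\label{eq:dense}
\parbox{0.82\textwidth}{for every $W\subseteq Y$ of size $\kappa$, all but fewer than $|X|$ vertices of $X$ have $\kappa$ many $i$-neighbours in $W$.}
\end{equation}

\begin{restatable}{lemma}{RichLemma}\label{lem:rich}
Every $I$-full pair $(X,Y)$ with $X$ infinite has an $i$-rich subpair for some $i\in I$.
\end{restatable}

The other two lemmas concern the sets that can be picked up by a single path.

\begin{definition}
A set $C\subseteq V$ is \emph{$i$-good} if one of the following holds:
\begin{itemize}
\item[(G1)] $C$ is finite and its vertices have $\kappa$ many common $i$-neighbours;
\item[(G2)] there is an $i$-rich pair $(X,Y)$ with $|C|\le|X|$ such that every vertex of $C$ has $\kappa$ many $i$-neighbours in $X\cup Y$.
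\end{itemize}
\end{definition}

\begin{restatable}{lemma}{GoodLemma}\label{lem:good}
If $(U,Y)$ is an $I$-full pair, then $U=\bigcup_{i\in I}C_i$, where each $C_i$ is $i$-good.
\end{restatable}

\begin{restatable}{lemma}{PathLemma}\label{lem:paths}
Let $i_1,\dots,i_m$ be colours, not necessarily distinct, and let $C_j$ be an $i_j$-good set for each $j\in[m]$. Then there are disjoint paths $P_1,\dots,P_m$, with $P_j$ in colour $i_j$, which together cover $C_1\cup\dots\cup C_m$.
\end{restatable}

\subsection{Putting the ingredients together}

\MainThm*

\begin{proof}
Let $G=K_{\kappa,\kappa}$ have classes $A$ and $B$. The pair $(A,B)$ is $[r]$-full, so by Lemma~\ref{lem:rich} it has a $k$-rich subpair $(X,Y)$ for some colour $k$. Let $C$ be the set of all vertices with $\kappa$ many $k$-neighbours in $X\cup Y$. Since $|X|=\kappa$, this set is $k$-good.

Put $I=[r]\setminus\{k\}$. By the choice of $C$, the pairs $(A\setminus C,Y)$ and $(B\setminus C,X)$ are $I$-full. By Lemma~\ref{lem:good}, each of $A\setminus C$ and $B\setminus C$ is a union of $r-1$ good sets, one for each colour in $I$. Thus $V$ is a union of $2r-1$ good sets, one for colour $k$ and two for every other colour. Now apply Lemma~\ref{lem:paths}.
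\end{proof}

The theorem for complete graphs follows in the same way.

\CompleteThm*

\begin{proof}
Split $V$ into two sets $A,B$ of size $\kappa$, and define $k$, $(X,Y)$, $C$ and $I$ as above. By \eqref{eq:dense} we have $|X\cap C|=\kappa$, so $(V\setminus C,X\cap C)$ is an $I$-full pair. By Lemma~\ref{lem:good}, $V$ is a union of $r$ good sets, one for each colour. Apply Lemma~\ref{lem:paths}.
\end{proof}

\section{Monochromatic frames in half graphs}\label{sec:frames}

In this section we prove the Ramsey theorem behind Lemma~\ref{lem:rich}.

\subsection{Cutting and splicing frames}
We shall use two operations on $i$-frames.

\emph{Cutting.} Every interval of posts, together with the joints at its own limits, is again an $i$-frame.

\emph{Splicing.} Let $F$ be an $i$-frame with posts $x_\alpha$ ($\alpha<\gamma$). For each $\alpha<\gamma$ let $F_\alpha$ be an $i$-frame that has a last post, where all these frames are disjoint and lie on the same $(X,Y)$. Inserting each $F_\alpha$ directly after $x_\alpha$ gives an $i$-frame. Indeed, every limit of the new order is a limit of $F$ or of some $F_\alpha$, and its old joint still has $i$-neighbours cofinally below it. Note that $F_\alpha$ may be a single vertex of $X$.

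\subsection{Finding a long frame}
For an infinite cardinal $\mu$, a \emph{half graph of size $\mu$ on $(X,Y)$} consists of distinct vertices $a_\alpha\in X$ and $b_\alpha\in Y$ ($\alpha<\mu$) and the edges $a_\alpha b_\beta$ for all $\alpha\le\beta<\mu$. It is \emph{$I$-coloured} if the colours of these edges lie in $I$. Choosing the $b_\beta$ one after another gives the following criterion.
\begin{equation}\label{eq:half}
\parbox{0.82\textwidth}{If $a_\alpha\in X$ ($\alpha<\mu$) are distinct and each set $\{a_\alpha\colon\alpha\le\beta\}$ with $\beta<\mu$ has at least $\mu$ common $I$-neighbours in $Y$, then there is an $I$-coloured half graph of size $\mu$ on $(X,Y)$.}
\end{equation}

\begin{theorem}\label{thm:frame}
Let $H$ be an $I$-coloured half graph of size $\mu$, with classes $A=\{a_\alpha\colon\alpha<\mu\}$ and $B=\{b_\alpha\colon\alpha<\mu\}$. Then $H$ contains an $i$-frame of length $\mu$ on $(A,B)$ for some $i\in I$.
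\end{theorem}

\begin{proof}
We use induction on $\mu$ and, for fixed $\mu$, on $|I|$. Note that $I\ne\emptyset$, since $H$ has edges. A frame of length $\omega$ has no joints, so the case $\mu=\omega$ is trivial. Let $\mu$ be uncountable, and call a set \emph{small} if its size is less than $\mu$. All frames below are on $(A,B)$.

There is a colour $i\in I$ with the following property:
\begin{equation}\label{eq:short}
\parbox{0.82\textwidth}{for every small set $Z$ and every infinite cardinal $\lambda<\mu$, there is an $i$-frame of length $\lambda$ in $H-Z$.}
\end{equation}
Otherwise, choose a counterexample $(Z_i,\lambda_i)$ for each $i\in I$, and put $Z=\bigcup_i Z_i$ and $\lambda=\max_i\lambda_i$. The first $\lambda$ indices $\alpha$ with $a_\alpha,b_\alpha\notin Z$ span a half graph of size $\lambda$. By induction it contains an $i$-frame of length $\lambda$ for some $i\in I$, and cutting this to length $\lambda_i$ gives a contradiction. Fix $i$ as in \eqref{eq:short}.

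\medskip\noindent\emph{Case 1: $\mu$ is singular.}
Let $(\lambda_\alpha)_{\alpha<\cf\mu}$ be a sequence of infinite cardinals below $\mu$ with supremum $\mu$. By \eqref{eq:short}, choose an $i$-frame $F$ of length $\cf\mu$. Then recursively choose $i$-frames $F_\alpha$ of length $\lambda_\alpha+1$ for $\alpha<\cf\mu$, disjoint from $F$ and from each other. This is possible by \eqref{eq:short} and cutting, because $\lambda_\alpha^+<\mu$ and a union of fewer than $\cf\mu$ small sets is small. Splicing the $F_\alpha$ into $F$ gives an $i$-frame of length at least $\mu$, as required.

\medskip\noindent\emph{Case 2: $\mu$ is regular.}
Write $A[\gamma,\xi)=\{a_\alpha\colon\gamma\le\alpha<\xi\}$. We may assume that for every $\gamma<\mu$ there is an ordinal $f(\gamma)$ with $\gamma<f(\gamma)<\mu$ such that
\begin{equation}\label{eq:dom}
\text{every $b_\beta$ with $\beta\ge f(\gamma)$ has an $i$-neighbour in $A[\gamma,f(\gamma))$.}
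\end{equation}
Indeed, suppose that this fails for $\gamma$. Then for every $\xi$ with $\gamma<\xi<\mu$, some $b_\beta$ with $\beta\ge\xi$ is a common $(I\setminus\{i\})$-neighbour of $A[\gamma,\xi)$. As $\xi$ can be taken arbitrarily large, each set $A[\gamma,\xi)$ has unboundedly many, and hence $\mu$ many, such common neighbours. By \eqref{eq:half}, $H$ contains an $(I\setminus\{i\})$-coloured half graph of size $\mu$ on $(A,B)$, and we are done by induction on $|I|$.

\begin{claim}
For every small set $Z$ there is an $i$-frame $F$ in $H-Z$, whose length is an infinite cardinal below $\mu$, such that all vertices of $B$ outside some small set have $i$-neighbours cofinally among the posts of $F$.
\end{claim}

\begin{claimproof}
Let $\gamma_0<\mu$ be infinite and larger than the indices of all vertices in $Z$. Put $\gamma_{\xi+1}=f(\gamma_\xi)$ and take suprema at limits. Since $\mu$ is regular and uncountable, the increasing continuous sequence $(\gamma_\xi)_{\xi<\mu}$ has a fixed point $\delta=\gamma_\delta<\mu$. Put $\lambda=|\delta|$ and $D=A[\gamma_0,\delta)$. By \eqref{eq:dom}, every $b_\beta$ with $\beta\ge\delta$ has an $i$-neighbour in each of the disjoint sets $A[\gamma_\xi,\gamma_{\xi+1})$ with $\xi<\delta$. So it has $\lambda$ many $i$-neighbours in $D$, and $|D|=\lambda$.

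By \eqref{eq:short} there is an $i$-frame of length $\lambda$ that avoids $Z\cup D$. Splice in the vertices of $D$, one after each post. The resulting frame $F$ still has length $\lambda$. As $\lambda$ is a cardinal, every set of $\lambda$ posts is cofinal in $F$.
\end{claimproof}

We now choose frames $F_\xi$ and vertices $z_\xi\in B$ recursively for $\xi<\mu$. First let $F_\xi$ be a frame as in the claim that avoids everything chosen so far. Then let $z_\xi$ be an unused vertex that has $i$-neighbours cofinally in each $F_\eta$ with $\eta\le\xi$. Both choices are possible because $\mu$ is regular.

Cut each $F_\xi$ down to a final segment $F_\xi'$ whose first post is an $i$-neighbour of $z_\xi$, and concatenate the $F'_\xi$ in the order of their indices. The posts now have order type $\mu$. The only limits without a joint are the first posts of the $F_\xi'$ with $\xi>0$, and for these the vertices $z_\xi$ serve as joints. So we have an $i$-frame of length $\mu$.
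\end{proof}

\section{Finding rich pairs and good sets}\label{sec:rich}

We can now prove the first two ingredients.

\RichLemma*

\begin{proof}
Suppose not. If a pair violates (R1) or (R2) for some colour, then so do all its subpairs. Hence, passing to a subpair once for each colour in $I$, we may assume that for every $i\in I$ the pair $(X,Y)$ itself violates (R1) or (R2).

Let $J$ be the set of colours in $I$ for which $(X,Y)$ satisfies (R1). For $i\in I\setminus J$, every vertex of $X$ has fewer than $\kappa$ many $i$-neighbours in $Y$. So $(X,Y)$ is $J$-full: for each $x\in X$, the number $e(x)$ of vertices in $Y$ that are not $J$-neighbours of $x$ is less than $\kappa$.

Put $\mu=|X|$. Well-order $X$ so that $e$ is non-decreasing, and let $a_\alpha$ ($\alpha<\mu$) be its first $\mu$ elements. For each $\beta<\mu$, at most $|\beta+1|\cdot e(a_\beta)<\kappa$ vertices of $Y$ fail to be common $J$-neighbours of $\{a_\alpha\colon\alpha\le\beta\}$. By \eqref{eq:half} and Theorem~\ref{thm:frame}, there is an $i$-frame of length $\mu$ on $(X,Y)$ for some $i\in J$. For this colour, $(X,Y)$ satisfies both (R1) and (R2), a contradiction.
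\end{proof}

\GoodLemma*

\begin{proof}
Suppose first that $U$ is finite. Then $\kappa$ many vertices $y\in Y$ are common $I$-neighbours of $U$, and $\kappa$ many of these induce the same map $u\mapsto c(uy)$ from $U$ to $I$. The fibres of this map satisfy (G1).

In general we use induction on $|I|$. If $I=\emptyset$, then $U=\emptyset$. If $U$ is infinite, Lemma~\ref{lem:rich} gives an $i$-rich subpair $(X,Y')$ with $i\in I$. Let $C_i$ be the set of vertices in $U$ with $\kappa$ many $i$-neighbours in $Y'$. It satisfies (G2), since $|X|=|U|$. The pair $(U\setminus C_i,Y')$ is $(I\setminus\{i\})$-full, so the induction hypothesis provides the remaining sets.
\end{proof}

\section{Constructing the paths simultaneously}\label{sec:paths}

It remains to prove Lemma~\ref{lem:paths}. To keep the frames from using up the vertices needed for the connections, we use the classical disjoint refinement lemma in the following form.

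\begin{lemma}\label{lem:refine}
Let $(W_t)_{t\in T}$ be a family of infinite subsets of $V$ with $|T|\le\kappa$, such that $|W_t|=\kappa$ for all but finitely many $t$. Then there are pairwise disjoint sets $W_t'\subseteq W_t$ with $|W_t'|=|W_t|$.
\end{lemma}

\begin{proof}
Treat the finitely many cardinalities that occur in increasing order. When we come to $\mu$, fewer than $\mu$ vertices have been used, and at most $\mu$ indices $t$ have $|W_t|=\mu$. List these indices in a sequence of length $\mu$ in which each occurs $\mu$ times. At each occurrence of $t$, put an unused vertex of $W_t$ into $W_t'$.
\end{proof}

\PathLemma*

\begin{proof}
A set $C_j$ as in (G1) is covered by a finite path in colour $i_j$ that alternates between $C_j$ and its common neighbours. Deleting this path from $G$ and from the other sets leaves those sets good. By induction on $m$, we may therefore assume that each $C_j$ satisfies (G2), say with the $i_j$-rich pair $(X_j,Y_j)$. Put $\mu_j=|X_j|$.

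By \eqref{eq:dense}, after discarding fewer than $\mu_j$ vertices from $X_j$ we may assume that every vertex of $X_j$ has $\kappa$ many $i_j$-neighbours in $Y_j$. This preserves (G2), and so does adding $X_j$ to $C_j$. Thus we may assume that $X_j\subseteq C_j$ and $|C_j|=\mu_j$. For each $v\in C_j$ fix a set $N_j(v)$ of $\kappa$ many $i_j$-neighbours of $v$, contained in $Y_j$ if possible and in $X_j$ otherwise.

Apply Lemma~\ref{lem:refine} to the family consisting of two copies of each $X_j$, one copy of each $Y_j$, and all the sets $N_j(v)$. The refinements of $Y_j$ and of the first copy of $X_j$ form a subpair of $(X_j,Y_j)$. By (R2), this subpair carries an $i_j$-frame of length $\mu_j$, with posts $x^j_\alpha$ and joints $y^j_\delta$, say. These $m$ frames are disjoint. The set $S$ of all their vertices misses the other refinements, so
\[
|X_j\setminus S|=\mu_j\quad\text{and}\quad|N_j(v)\setminus S|=\kappa\qquad\text{for all $j\in[m]$ and $v\in C_j$.}
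\]

\begin{claim}
If $u,v\in C_j$ are distinct and $|Z|<\mu_j$, then there is a finite $u$--$v$ path in colour $i_j$ with no inner vertex in $S\cup Z$.
\end{claim}

\begin{claimproof}
Put $R=V\setminus(S\cup Z)$. From any $w\in C_j$, all but fewer than $\mu_j$ vertices of $X_j$ can be reached by a walk in colour $i_j$ whose inner vertices lie in $R$. If $N_j(w)\subseteq Y_j$, this follows from \eqref{eq:dense} with $W=N_j(w)\cap R$. Otherwise, first step from $w$ to a vertex of $N_j(w)\cap R\subseteq X_j$, to which the previous case applies.

Since $|X_j\cap R|=\mu_j$, some vertex of $X_j\cap R$ can be reached in this way from both $u$ and $v$. The resulting $u$--$v$ walk contains the desired path.
\end{claimproof}

Enumerate $C_j=\{v^j_\alpha\colon\alpha<\mu_j\}$. Run through all $(\alpha,j)$ with $j\in[m]$ and $\alpha<\mu_j$ in lexicographic order. At step $(\alpha,j)$, let $Z$ be the set of vertices on the finite paths chosen at earlier steps. There have been at most $m\cdot|\alpha+1|$ such steps, so $|Z|<\mu_j$. Choose a finite path $Q^j_\alpha$ in colour $i_j$ from $x^j_\alpha$ to $x^j_{\alpha+1}$ that
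\begin{itemize}
\item has no inner vertex in $S\cup Z$, and
\item contains $v^j_\alpha$, unless $v^j_\alpha\in S\cup Z$.
\end{itemize}
If $v^j_\alpha\in S\cup Z$, the claim provides such a path directly. Otherwise, use the claim to connect $x^j_\alpha$ to $v^j_\alpha$, add this path to $Z$, and use the claim again to connect $v^j_\alpha$ to $x^j_{\alpha+1}$.

Let $P_j$ be the concatenation of the paths $Q^j_\alpha-x^j_{\alpha+1}$ for $\alpha<\mu_j$, with each joint $y^j_\delta$ inserted directly before $x^j_\delta$. Every successor in $P_j$ is an $i_j$-neighbour of its predecessor. The limits of $P_j$ are its joints, and these have $i_j$-neighbours cofinally below them. So $P_j$ is a path in colour $i_j$. By construction, the paths $P_1,\dots,P_m$ are disjoint, and together they contain $S$ and every $v^j_\alpha$.
\end{proof}

Each path constructed above is finite or has a cardinal $\mu_j$ as its order type. In particular, for $\kappa=\aleph_0$ the partitions in Theorems~\ref{thm:complete} and~\ref{thm:main} consist of ordinary finite paths and rays.

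\end{document}
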